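\documentclass[a4paper]{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\tree}{\mathrm{T}}
\newcommand{\sources}{\mathcal{I}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\PT}{\mathbb{PT}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\down}[1]{\underline{#1}}
\DeclareMathOperator{\cone}{cone}

\title{Permutreehedra by uncrossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

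\begin{document}

\begin{abstract}
We give a short proof of the theorem of V.~Pilaud and V.~Pons which describes the vertices, the facets and the normal fan of the permutreehedron. Starting from the definition of permutrees, we check all facet inequalities at all vertices by one uncrossing induction. The argument needs no rotations and no polytopality criterion, and it yields the fan property as a consequence. It also applies to any strictly supermodular right hand sides.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Deleting well-chosen facet inequalities of the permutahedron produces the associahedron of S.~Shnider and S.~Sternberg~\cite{SS93} and J.-L.~Loday~\cite{Lod04}. Other choices produce the associahedra of C.~Hohlweg and C.~Lange~\cite{HL07}, or a parallelepiped. V.~Pilaud and V.~Pons~\cite{PP18} placed all these polytopes in one family, the \emph{permutreehedra}, whose vertices are indexed by directed trees called \emph{permutrees}. Their realization theorem~\cite[Theorem~3.4]{PP18}, restated below as Theorem~\ref{thm:main}, gives the vertices, the facets and the normal fan of each permutreehedron.

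The known proofs of this theorem work wall by wall. In~\cite{PP18}, a sweeping algorithm partitions the permutations into sets of linear extensions of permutrees. Rotations of permutrees are then constructed and used to show that the permutree cones form a fan. Finally, the polytopality criterion of C.~Hohlweg, C.~Lange and H.~Thomas~\cite{HLT11} is checked on the sixteen types of rotations. D.~Albertin, V.~Pilaud and J.~Ritter~\cite{APR21} start from the fan, describe its exchangeable rays, and show that its wall-crossing inequalities are submodular inequalities. This allows them to replace the permutahedron by any polytope with the same normal fan. Permutree fans are also quotient fans in the sense of N.~Reading~\cite{Rea05}, so that they are realized by the constructions of~\cite{PS19, PPR23}, which however produce different polytopes in general.

Here we compare each vertex directly with each inequality, and never look at two adjacent cones. The proof has two parts:
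\begin{description}
\item[Combinatorics] Any height function is weakly increasing along some permutree (Proposition~\ref{prop:insertion}). Moreover, if~$B$ indexes an inequality of the permutreehedron, then in every permutree, two edges exiting~$B$ are separated by an edge entering~$B$ (Lemmas~\ref{lem:admissible} and~\ref{lem:spaced}).
\item[Geometry] An edge entering~$B$ allows us to replace~$B$ by two sets with the same separation property, fewer entering edges, and smaller total slack (Proposition~\ref{prop:uncrossing}). This proves all inequalities together with their equality cases, and the normal fan can be read off.
\end{description}
Thus the sweeping bijection, the rotations, the preliminary proof of the fan property and the polytopality criterion all disappear. The only outside facts that we use are the separation of a point from a polytope and the basic properties of normal fans~\cite{Zie95}. The lattices and Hopf algebras of~\cite{PP18} are neither used nor discussed.

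The closest earlier argument is that of C.~Lange and V.~Pilaud~\cite{LP18} for the associahedra of~\cite{HL07} (see also~\cite{Pil13}). They also test each vertex against each inequality, and Lemma~\ref{lem:admissible} extends one of their lemmas. They proceed by a double counting of paths in the dual tree of a triangulation, with a further case analysis for strictness, and conclude using flips. Our induction replaces these steps. Uncrossing itself is a classical technique of combinatorial optimization, see the work of J.~Edmonds and R.~Giles~\cite{EG77}, and the relevance of submodularity to permutrees was shown in~\cite{APR21}. Our contribution is the proof, and in particular the separation property which carries the induction. The results that it recovers are known, and are attributed where they appear.


\section{Permutrees}

\subsection{Permutrees and their paths}

We fix~$n \ge 1$ and a \emph{decoration}~$\delta$, which we record as a pair~$(D,U)$ of arbitrary subsets of~$[n] := \{1, \dots, n\}$. They are the down and up labels of~\cite{PP18}. Our trees may have \emph{dangling} edges, which have only one endpoint. The notation~$u \to v$ always denotes an edge between two vertices. Paths may use edges in either direction, unless they are called directed.

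Each edge incident to a vertex~$k$ determines a \emph{subtree} of~$k$, namely the set of all vertices reached from~$k$ by a path starting with this edge. It is empty if the edge is dangling. It is a \emph{descendant} subtree if the edge is incoming at~$k$, and an \emph{ancestor} subtree if it is outgoing.

\begin{definition}[\cite{PP18}]
\label{def:permutree}
A \emph{$\delta$-permutree} is a directed tree on~$[n]$ in which every vertex~$k$ satisfies the following two conditions.
\begin{enumerate}[(i)]
\item It has a left and a right incoming edge if~$k \in D$, and a single incoming edge otherwise. It has a left and a right outgoing edge if~$k \in U$, and a single outgoing edge otherwise.
\item Its left subtrees lie in~$\{1, \dots, k-1\}$ and its right subtrees lie in~$\{k+1, \dots, n\}$.
\end{enumerate}
\end{definition}

A single edge is neither left nor right. A $\delta$-permutree is determined by its edges~$u \to v$, since~(ii) tells left from right and the dangling edges fill the remaining places. Reversing all edges turns a $(D,U)$-permutree into a $(U,D)$-permutree.

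\begin{example}
\label{exm:tree}
For~$D = U = \varnothing$ we get directed paths, and for~$D = [n]$ and~$U = \varnothing$ we get binary search trees. The running example of~\cite{PP18} has~$n = 7$, $D = \{1,4,6\}$, $U = \{2,4,7\}$, and edges
\[
2 \to 1, \quad 2 \to 3, \quad 3 \to 4, \quad 5 \to 4, \quad 4 \to 6, \quad 7 \to 6.
\]
The descendant subtrees of~$4$ are~$\{1,2,3\}$ and~$\{5\}$, and its ancestor subtrees are~$\varnothing$ and~$\{6,7\}$.
\end{example}

An inner vertex of a path is a \emph{peak} if its two edges on the path are incoming, and a \emph{valley} if they are outgoing. The ends of the path lie in distinct descendant subtrees of any peak, and in distinct ancestor subtrees of any valley. Hence Definition~\ref{def:permutree} gives the following statement.

\begin{lemma}
\label{lem:peaks}
On a path joining~$i < k$ in a $\delta$-permutree, every peak~$j$ satisfies~$j \in D$ and~$i < j < k$, and every valley~$j$ satisfies~$j \in U$ and~$i < j < k$.
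\end{lemma}

\subsection{Permutree insertion}

We only need the existence part of the correspondence of~\cite[Section~2.2]{PP18}. We obtain it by inserting the largest label last, as is done for permutations in the generating trees of~\cite[Section~2.5]{PP18}.

\begin{proposition}
\label{prop:insertion}
For any~$\vect{h} \in \R^n$, some $\delta$-permutree satisfies~$h_u \le h_v$ for all its edges~$u \to v$.
\end{proposition}

\begin{proof}
The case~$n = 1$ is clear. For~$n > 1$, take by induction such a permutree on~$[n-1]$, for the restrictions of~$\delta$ and~$\vect{h}$. From the vertex~$n-1$, walk forward by always taking the right or single outgoing edge, and backward by always taking the right or single incoming edge. This traces a directed path which starts and ends with dangling edges, and along which~$\vect{h}$ weakly increases. Subdivide one of its edges (possibly a dangling one) by the new vertex~$n$, so that~$\vect{h}$ still weakly increases. If~$n \in D$ (resp.~$n \in U$), declare the incoming (resp.~outgoing) edge of~$n$ to be left at~$n$, and add a dangling right one. Definition~\ref{def:permutree} then holds at~$n$.

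For~$k < n$, the only change is that one subtree of~$k$ gains~$n$, and we must check that it is not a left subtree. If~$k$ is on the path from~$n-1$ to~$n$, this holds by the rule of our walk. Otherwise, this subtree also contains~$n-1$, which is larger than~$k$.
\end{proof}

\subsection{Building blocks}

The \emph{source set}~$I_{uv}$ of an edge~$u \to v$ of a directed tree~$\tree$ on~$[n]$ is the set of vertices which remain connected to~$u$ when this edge is deleted. We write~$\sources(\tree)$ for the family formed by~$\varnothing$, $[n]$ and the source sets of~$\tree$. As in~\cite{PP18}, a \emph{$\delta$-building block} is a source set of some $\delta$-permutree. The next two lemmas describe how a source set of one $\delta$-permutree sits in any other.

\begin{definition}
A set~$B \subseteq [n]$ is \emph{admissible} if there are no~$i < j < k$ such that
\[
\big( i,k \in B \text{ and } j \in D \ssm B \big) \qquad\text{or}\qquad \big( i,k \notin B \text{ and } j \in U \cap B \big).
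\]
\end{definition}

\begin{lemma}[see~\cite{LP18, APR21}]
\label{lem:admissible}
Every $\delta$-building block is admissible.
\end{lemma}

\begin{proof}
Let~$B = I_{uv}$ in some $\delta$-permutree, and let~$j \in D \ssm B$. The path from~$j$ to~$u$ ends with a backward step, from~$v$ to~$u$. Let~$p$ be the first vertex from which it steps backward. Then~$B$ lies in one descendant subtree of~$p$. If~$p = j$, this subtree is left or right since~$j \in D$. If~$p \ne j$, then~$j$ lies in another descendant subtree of~$p$, so that one of these two subtrees is left and the other is right. In both cases, the elements of~$B$ are all smaller or all larger than~$j$. This excludes the first pattern. Reversing all edges exchanges~$D$ with~$U$ and~$B$ with its complement, which excludes the second.
\end{proof}

\begin{definition}
An edge~$u \to v$ of a directed tree~$\tree$ \emph{exits}~$B$ if~$u \in B$ and~$v \notin B$, and \emph{enters}~$B$ if~$u \notin B$ and~$v \in B$. The set~$B$ is \emph{$\tree$-spaced} if every path of~$\tree$ containing two edges which exit~$B$ also contains an edge which enters~$B$.
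\end{definition}

Exiting and entering refer to the orientation of~$\tree$, not to the direction in which a path is traversed.

\begin{lemma}
\label{lem:spaced}
An admissible set~$B$ is $\tree$-spaced for every $\delta$-permutree~$\tree$.
\end{lemma}

\begin{proof}
Otherwise, take a shortest path with two edges exiting~$B$ and no edge entering~$B$. By minimality, its first and last edges exit~$B$ and no other does. So there are two possibilities. If the ends of the path are in~$B$ and its inner vertices are not, then its first and last edges point away from its ends, and it has a peak. If its inner vertices are in~$B$ and its ends are not, then these edges point to its ends, and it has a valley. By Lemma~\ref{lem:peaks}, both contradict admissibility.
\end{proof}


\section{Permutreehedra}

Let~$\vect{e}_1, \dots, \vect{e}_n$ be the standard basis of~$\R^n$ and let~$\one$ be its sum. For~$\vect{x} \in \R^n$ and~$X \subseteq [n]$, we write~$\vect{x}(X) := \sum_{i \in X} x_i$ and we consider the \emph{slack}
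\[
f_{\vect{x}}(X) := \vect{x}(X) - \binom{|X|+1}{2}.
\]
Our polytopes lie in the hyperplane~$\HH := \set{\vect{x} \in \R^n}{f_{\vect{x}}([n]) = 0}$, and our cones lie in its direction~$\one^\perp$. (In~\cite{PP18}, the cones are translated to~$\HH$ by~$\frac{n+1}{2}\one$.)

\subsection{Permutree cones}

A $\delta$-permutree~$\tree$ defines two cones of~$\one^\perp$, polar to each other:
\[
\Cone(\tree) := \cone \set{\vect{e}_u - \vect{e}_v}{u \to v \text{ in } \tree}
\quad\text{and}\quad
\Cone^\diamond(\tree) := \set{\vect{h} \in \one^\perp}{h_u \le h_v \text{ for } u \to v \text{ in } \tree}.
\]
For an edge~$u \to v$, the coordinates of~$\vect{e}_u - \vect{e}_v$ sum to~$1$ on~$I_{uv}$ and to~$0$ on all other source sets of~$\tree$. These $n-1$ vectors thus form a basis of~$\one^\perp$, both cones are simplicial, and
\begin{equation}
\label{eq:basis}
\vect{y} = \sum_{u \to v} \vect{y}(I_{uv}) \, (\vect{e}_u - \vect{e}_v) \qquad\text{for all } \vect{y} \in \one^\perp.
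\end{equation}
In particular, the $n-1$ slacks~$f_{\vect{x}}(I_{uv})$ form a system of affine coordinates for~$\vect{x} \in \HH$.

\subsection{Permutreehedra}

For a vertex~$k$ of a $\delta$-permutree~$\tree$, let~$\down{L}, \down{R}$ be its descendant subtrees and~$\up{L}, \up{R}$ its ancestor subtrees. When~$k$ has a single subtree of one kind, we take the second one to be empty. The four formulas of~\cite{PP18} for the point~$\vect{a}(\tree) \in \R^n$ then become
\[
\vect{a}(\tree)_k := 1 + |\down{L}| + |\down{R}| + |\down{L}| \, |\down{R}| - |\up{L}| \, |\up{R}|.
\]

\begin{theorem}[{\cite[Theorem~3.4]{PP18}}]
\label{thm:main}
For any decoration~$\delta$, the following two sets are the same simple polytope~$\PT(\delta)$:
\begin{enumerate}[(i)]
\item the convex hull of~$\set{\vect{a}(\tree)}{\tree \text{ is a $\delta$-permutree}}$,
\item the set of all~$\vect{x} \in \HH$ such that~$\vect{x}(B) \ge \binom{|B|+1}{2}$ for every $\delta$-building block~$B$.
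\end{enumerate}
The points~$\vect{a}(\tree)$ are distinct vertices, each inequality in~(ii) defines a facet, and the outer normal cone at~$\vect{a}(\tree)$ is~$\Cone^\diamond(\tree)$. Hence the cones~$\Cone^\diamond(\tree)$ and their faces form a complete simplicial fan, the \emph{$\delta$-permutree fan}, which is the normal fan of~$\PT(\delta)$.
\end{theorem}

The proof rests on one identity: for all~$\vect{x} \in \R^n$ and~$X, Y \subseteq [n]$,
\begin{equation}
\label{eq:submodular}
f_{\vect{x}}(X) + f_{\vect{x}}(Y) = f_{\vect{x}}(X \cap Y) + f_{\vect{x}}(X \cup Y) + |X \ssm Y| \, |Y \ssm X|.
\end{equation}
Indeed, $\binom{|X|+1}{2}$ counts the pairs~$i \le j$ in~$X$, and the last term counts the pairs which lie in~$X \cup Y$ but neither in~$X$ nor in~$Y$. Therefore~$f = f_{\vect{x}}$ is \emph{strictly submodular}, meaning that $f(X) + f(Y) > f(X \cap Y) + f(X \cup Y)$ whenever neither of~$X, Y$ contains the other.

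The next statement is the key step. When~$\tree$ is a directed path, every set is $\tree$-spaced, and it amounts to the feasibility of the greedy solution of J.~Edmonds~\cite{Edm70}.

\begin{proposition}
\label{prop:uncrossing}
Let~$\tree$ be a directed tree on~$[n]$ and let~$f : 2^{[n]} \to \R$ be a strictly submodular function vanishing on~$\sources(\tree)$. Then any $\tree$-spaced set~$B$ satisfies~$B \in \sources(\tree)$ or~$f(B) > 0$.
\end{proposition}

\begin{proof}
We use induction on the number of edges entering~$B$. If there is none, then at most one edge exits~$B$, since any two edges of a tree lie on a common path. Hence~$B$ is the source set of this edge if it exists, and is~$\varnothing$ or~$[n]$ otherwise.

Assume now that~$u \to v$ enters~$B$, and let~$I := I_{uv}$. Then~$u \in I \ssm B$ and~$v \in B \ssm I$, so that both ends of this edge are outside~$B \cap I$ and inside~$B \cup I$. Consequently, the edges entering (resp.~exiting)~$B \cap I$ are the edges within~$I$ which enter (resp.~exit)~$B$. The same holds for~$B \cup I$ with the edges within~$[n] \ssm I$. Since~$I$ and~$[n] \ssm I$ are connected in~$\tree$, the sets~$B \cap I$ and~$B \cup I$ are $\tree$-spaced. Both have fewer entering edges than~$B$, and therefore
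\[
f(B) = f(B) + f(I) > f(B \cap I) + f(B \cup I) \ge 0. \qedhere
\]
\end{proof}

To apply this to the slack of~$\vect{a}(\tree)$, we need the coordinate computation of~\cite[Section~3.2]{PP18}. Identity~\eqref{eq:submodular} treats its four cases at once.

\begin{lemma}
\label{lem:point}
For any $\delta$-permutree~$\tree$, the slack~$f_{\vect{a}(\tree)}$ vanishes on~$\sources(\tree)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:basis}, there is a unique~$\vect{x} \in \HH$ whose slack vanishes on~$\sources(\tree)$. Fix a vertex~$k$. The sets~$\down{L}$, $\down{R}$, $[n] \ssm \up{L}$ and~$[n] \ssm \up{R}$ belong to~$\sources(\tree)$. Applying~\eqref{eq:submodular} to the first two and to the last two gives
\[
f_{\vect{x}}(\down{L} \cup \down{R}) = - |\down{L}| \, |\down{R}|
\qquad\text{and}\qquad
f_{\vect{x}}(\down{L} \cup \down{R} \cup \{k\}) = - |\up{L}| \, |\up{R}|.
\]
By definition, the second slack minus the first is~$x_k - (1 + |\down{L}| + |\down{R}|)$. Thus~$x_k = \vect{a}(\tree)_k$.
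\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$P$ be the polyhedron defined in~(ii) and let~$\tree$ be a $\delta$-permutree. By Lemma~\ref{lem:point} and~\eqref{eq:basis}, the inequalities indexed by the source sets of~$\tree$ cut out in~$\HH$ the simplicial cone~$\vect{a}(\tree) + \Cone(\tree)$. Any other $\delta$-building block is $\tree$-spaced by Lemmas~\ref{lem:admissible} and~\ref{lem:spaced}, so that its inequality holds strictly at~$\vect{a}(\tree)$ by Proposition~\ref{prop:uncrossing}. Hence~$P$ coincides with~$\vect{a}(\tree) + \Cone(\tree)$ in a neighborhood of~$\vect{a}(\tree)$.

It follows that~$\vect{a}(\tree)$ is a simple vertex of~$P$ with normal cone~$\Cone^\diamond(\tree)$, and that each source set of~$\tree$ defines a facet of~$P$. This vertex determines~$\tree$, since the edges of~$P$ leave it in the directions~$\vect{e}_u - \vect{e}_v$ for~$u \to v$ in~$\tree$.

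Finally, the cones~$\Cone^\diamond(\tree)$ cover~$\one^\perp$ by Proposition~\ref{prop:insertion}. Every linear function thus attains its maximum over~$P$ at some~$\vect{a}(\tree)$. No point of~$P$ can then be strictly separated from the convex hull in~(i), so that~$P$ equals this convex hull.
\end{proof}

\begin{example}
The permutree of Example~\ref{exm:tree} has~$\vect{a}(\tree) = (7,-4,3,8,1,12,1)$. The admissible set~$B = \{1,2,3,4\}$ is entered by the edge~$5 \to 4$, whose source set is~$I = \{5\}$. Both~$B \cap I = \varnothing$ and~$B \cup I = I_{46}$ belong to~$\sources(\tree)$, so the induction stops after one step. By~\eqref{eq:submodular}, the slack of~$B$ is~$|B \ssm I| \, |I \ssm B| = 4$, in agreement with~$7-4+3+8 = \binom{5}{2} + 4$.
\end{example}

\subsection{Further geometric consequences}

We close with three known results which come with the proof at no extra cost. The first one is an ingredient of the original proof.

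\begin{corollary}[\cite{PP18}]
Each permutation of~$[n]$ is a linear extension of exactly one $\delta$-permutree.
\end{corollary}

\begin{proof}
A vector of~$\one^\perp$ with distinct coordinates is interior to any cone~$\Cone^\diamond(\tree)$ containing it. These are the maximal cones of a complete fan, so exactly one of them contains it.
\end{proof}

\begin{corollary}[\cite{APR21}]
The $\delta$-building blocks are the admissible sets other than~$\varnothing$ and~$[n]$.
\end{corollary}

\begin{proof}
One inclusion is Lemma~\ref{lem:admissible}. Conversely, let~$B$ be admissible. Proposition~\ref{prop:insertion} applied to~$\vect{h} = \sum_{i \notin B} \vect{e}_i$ gives a $\delta$-permutree~$\tree$ in which no edge enters~$B$. By Lemma~\ref{lem:spaced}, at most one edge exits~$B$, so that~$B \in \sources(\tree)$.
\end{proof}

\begin{corollary}[\cite{APR21}]
Let~$z : 2^{[n]} \to \R$ be such that~$z(\varnothing) = 0$ and~$-z$ is strictly submodular. Then
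\[
\set{\vect{x} \in \R^n}{\vect{x}([n]) = z([n]) \text{ and } \vect{x}(B) \ge z(B) \text{ for every $\delta$-building block } B}
\]
is a polytope whose normal fan is the $\delta$-permutree fan.
\end{corollary}

\begin{proof}
The slack~$X \mapsto \vect{x}(X) - z(X)$ is still strictly submodular. By~\eqref{eq:basis}, it vanishes on~$\sources(\tree)$ for a unique point~$\vect{x}$. Use this point instead of~$\vect{a}(\tree)$ in the proof of Theorem~\ref{thm:main}.
\end{proof}


\end{document}
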